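\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,times,a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand\cS{\mathcal{S}}
\newcommand\cE{\mathcal{E}}
\newcommand\cT{\mathcal{T}}
\newcommand\cX{\mathcal{X}}
\newcommand\eps{\varepsilon}
\newcommand\Erw{\mathrm{E}}
\newcommand\pr{\mathrm{P}}
\newcommand\Bin{\mathrm{Bin}}
\newcommand\kmax{\kappa_{\max}}
\newcommand\whp{w.h.p.}

\title{\bf On the connectivity and shattering thresholds\\ for independent sets in random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G(n,m)$ have large constant average degree $d=2m/n$, and consider its independent sets of size $k=\kappa n/d$. Coja-Oghlan and Efthymiou proved that these sets are connected by bounded steps if $\kappa\le(1-\eps_d)\ln d$ and that they shatter if $\kappa\ge(1+\eps_d)\ln d$, where $\eps_d\to0$. We show that this window contains two different phase transitions, and we locate both. Connectivity by steps of sublinear size is lost at $\kappa=\ln d+o_d(1)$. Shattering occurs only at $\kappa=\ln d+\ln\ln d$, up to an absolute additive constant. Below that point all but an exponentially small fraction of the independent sets can be reached from one another by exchanging one vertex at a time. The proof also gives a linear time algorithm that finds an independent set of size $(\ln d+\ln\ln d-6)n/d$.
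\end{abstract}

\section{Introduction and Results}

\subsection{The geometry of the independent set problem}

The largest independent sets of the random graph $G(n,m)$ of large average degree $d=2m/n$ have about $2n\ln(d)/d$ vertices~\cite{Frieze}. The greedy algorithm stops at about $n\ln(d)/d$~\cite{GM,McD}, and it is an old problem of Karp~\cite{Karp} to do better by a constant factor. A common explanation for this difficulty is geometric. Small independent sets are thought to form essentially one cluster, in which a local algorithm can move freely, whereas large ones form many small clusters that lie far apart.

Coja-Oghlan and Efthymiou~\cite{CE} confirmed this picture to first order. They showed that \emph{all} independent sets of size $k\le(1-\eps_d)n\ln(d)/d$ lie in a single cluster, and that for $k\ge(1+\eps_d)n\ln(d)/d$ \emph{every} cluster is exponentially small. Their proofs take $\eps_d$ to be a large constant multiple of $\ln\ln d/\ln d$. So they leave open the second term of the threshold, including its sign. They also leave open whether the space of independent sets shatters as soon as it becomes disconnected. In this paper we answer both questions.

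\subsection{Results}

The degree $d$ is large but fixed, and `\whp' means with probability tending to one as $n\to\infty$. We write $\cS_k(G)$ for the set of independent sets of size $k$ in $G$, and we put
$$\kappa=kd/n,\qquad \kmax=2(\ln d-\ln\ln d-3).$$
The distance between two sets is the size of their symmetric difference. Join two members of $\cS_k(G)$ if their distance is at most $\gamma$. We call the components of the resulting graph \emph{$\gamma$-components}, and we call $\cS_k(G)$ \emph{$\gamma$-connected} if there is only one. The smallest possible step, the exchange of one vertex for another, corresponds to $\gamma=2$.

Our main result is that a giant cluster survives well beyond $\kappa=\ln d$.

\begin{theorem}\label{thm:giant}
Let $d$ be sufficiently large and suppose that
$$\kappa\le\ln d+\ln\ln d-40.$$
Then \whp\ one $2$-component contains all but at most an $\exp(-n/(50d))$ fraction of $\cS_k(G(n,m))$.
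\end{theorem}

The range of $\kappa$ is best possible apart from the constant $40$. To say so precisely we use the notion of shattering from~\cite{CE}.

\begin{definition}
The set $\cS_k(G(n,m))$ {\bf shatters} if for some $\gamma,\zeta>0$ independent of $n$ it can \whp\ be split into classes at mutual distance at least $\zeta n$, none of which holds more than an $\exp(-\gamma n)$ fraction of its members.
\end{definition}

\begin{theorem}\label{thm:shatter}
Let $d$ be sufficiently large. Then $\cS_k(G(n,m))$ shatters whenever
$$\ln d+\ln\ln d+5/4\le\kappa\le\kmax.$$
\end{theorem}

Thus the shattering threshold is $(\ln d+\ln\ln d)n/d$, up to an absolute constant times $n/d$. Theorem~\ref{thm:shatter} is a careful version of the first moment argument of~\cite{CE}. The new ideas are needed for Theorem~\ref{thm:giant}. We do not determine the constant term of the threshold.

Theorem~\ref{thm:giant} allows exceptional sets. The next two results show where they first appear.

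\begin{theorem}\label{thm:conn}
For every $0<\eps<1$ and all sufficiently large $d$ the following holds.
\begin{enumerate}
\item If $\kappa\le\ln d-\ln\ln d+\ln2-\eps$, then $\cS_k(G(n,m))$ is $2$-connected \whp
\item If $\kappa\le\ln d-\eps$, then $\cS_k(G(n,m))$ is $(\ln n)$-connected \whp
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:disc}
For every $0<\eps<1$ and all sufficiently large $d$, if $\ln d+\eps\le\kappa\le\kmax$, then \whp\ $\cS_k(G(n,m))$ is not $n/(d\ln^3d)$-connected.
\end{theorem}

For comparison, the proof in~\cite{CE} gives $20d$-connectivity for $\kappa\le\ln d-100\ln\ln d$. Theorems~\ref{thm:conn} and~\ref{thm:disc} show that the step size needed to connect $\cS_k$ jumps from at most logarithmic to linear as $\kappa$ passes from $\ln d-\eps$ to $\ln d+\eps$. Between this point and the shattering threshold lies an intermediate phase, in which $\cS_k$ is disconnected but one cluster holds nearly everything.

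Finally, one step in the proof of Theorem~\ref{thm:giant} is algorithmic.

\begin{corollary}\label{cor:alg}
For sufficiently large fixed $d$ there is a deterministic algorithm with running time $O(n)$ that \whp\ finds an independent set of size $\lfloor(\ln d+\ln\ln d-6)n/d\rfloor$ in $G(n,m)$.
\end{corollary}

The greedy algorithm attains $\kappa=\ln(1+d)$~\cite{McD}. Corollary~\ref{cor:alg} does not solve Karp's problem, but it closes the gap between greedy and the shattering threshold up to a constant times $n/d$.

\subsection{Related work}

Shattering was predicted in statistical mechanics; see~\cite{KMRSZ} and, for independent sets,~\cite{BKZZ}. Achlioptas and Coja-Oghlan~\cite{AC} proved it for colourings and $k$-SAT. The closest work to ours is~\cite{CE}. From~\cite{AC,CE} we take the method of studying typical solutions through a planted model.

The physics prediction is that clustering sets in at the reconstruction threshold of the corresponding tree. For the hard-core model on the $d$-regular tree, Brightwell and Winkler~\cite{BW} and Bhatnagar, Sly and Tetali~\cite{BST} placed the critical density $\alpha_R$ in the range
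$$\ln d+\ln\ln d-\ln\ln\ln d-\ln2+\ln\ln2-o_d(1)\le d\alpha_R\le\ln d+\ln\ln d+1+o_d(1),$$
and~\cite{BST} transferred this to random regular graphs. These results concern correlations and do not provide paths between independent sets. Theorems~\ref{thm:giant} and~\ref{thm:shatter} show that the geometric threshold in $G(n,m)$ has the same first two terms.

Rapid mixing of a local Markov chain would provide such paths. On random regular graphs it has been proved up to fugacity of order $d^{-1/2}$~\cite{CCCYZ,GJMPPS}, which corresponds to $\kappa\approx\frac12\ln d$. We make no claim about mixing times. For other models, Galanis and Zhang~\cite{GZ} recently sampled colourings of $G(n,d/n)$ with $d/\ln d$ colours, and Wang, Yin, Yu and Zhang~\cite{WYYZ} studied connectivity under single-variable flips in random $k$-SAT.

On the algorithmic side, work that began with Gamarnik and Sudan~\cite{GS} shows that neither local algorithms~\cite{RV} nor low-degree polynomials~\cite{Wein} reach $\kappa=(1+\eps)\ln d$. The moves used for Corollary~\ref{cor:alg}, insertions and swaps, are standard in local search heuristics (e.g.~\cite{ARW}). Our contribution there is the analysis.

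We repeatedly plant a structure, find a second copy that barely meets it, and then delete the planted copy. This idea comes from the proof by Mossel, Niles-Weed, Sun and Zadik~\cite{MNSZ} of the spread lemma of~\cite{ALWZ,FKNP}. For Theorem~\ref{thm:giant} the planted structure is an entire path between two given independent sets.

\subsection{Organisation of the paper}

Section~\ref{sec:pre} fixes notation and Section~\ref{sec:plant} develops the planting argument. Theorems~\ref{thm:giant}--\ref{thm:disc} are proved in Sections~\ref{sec:giant}--\ref{sec:disc}, in this order. Corollary~\ref{cor:alg} is obtained in Section~\ref{sec:climb}. The proofs use no external results beyond Chernoff bounds.

\section{Preliminaries and notation}\label{sec:pre}

Throughout,
$$p=d/n,\qquad q=1-p,\qquad u=1/p=n/d,$$
so that $k=\kappa u$. We assume that $d$ is large and that $n$ is large in terms of $d$. The symbols $O(\cdot)$ and $\Omega(\cdot)$ refer to $n\to\infty$ and may hide constants that depend on $d$, while $o_d(1)$ tends to zero as $d\to\infty$. We often use that $q^{-t}=O(1)e^{pt}$ for $0\le t\le4n^2$.

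We work in the binomial random graph $G=G(n,p)$ and prove each theorem with failure probability $O(n^{-2})$. This suffices, because $G$ has exactly $m$ edges with probability $\Omega(n^{-1/2})$. For a binomial variable $X$ with mean $\mu$ we use the Chernoff bounds
\begin{equation}\label{eq:chernoff}
\pr[X\le\eta\mu]\le e^{-\mu(1-\eta+\eta\ln\eta)}\quad(0<\eta<1),\qquad
\pr[X\ge t]\le e^{-\mu}(e\mu/t)^t\quad(t\ge\mu).
\end{equation}

For an integer $j\ge1$, a \emph{$j$-walk above $k$} is a sequence $S_0,S_1,\dots,S_T$ of independent sets, each of size at least $k$, such that $|S_i\setminus S_{i+1}|\le j$ for all $i<T$.

\begin{lemma}\label{lem:walk}
All $k$-subsets of the members of a $j$-walk above $k$ lie in the same $2j$-component of $\cS_k(G)$.
\end{lemma}
\begin{proof}
The $k$-subsets of one independent set are connected by single exchanges. As $|S_i\cap S_{i+1}|\ge k-j$, some $k$-subset of $S_i$ is within distance $2j$ of some $k$-subset of $S_{i+1}$.
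\end{proof}

\section{Approaching typical independent sets}\label{sec:plant}

\subsection{Planting and resampling}

Let $(\cE_x)_{x\in\cX}$ be finitely many events concerning a random graph, all of the same positive probability, and let $\mu=\sum_x\pr[\cE_x]$. We say that $x$ \emph{occurs} if $\cE_x$ holds. In the \emph{planted model} we choose $x\in\cX$ uniformly and then draw a graph $H$ conditioned on $\cE_x$.

\begin{lemma}\label{lem:resample}
Suppose that some pairs $(x,y)\in\cX^2$ are declared \emph{close}, and that
\begin{equation}\label{eq:close}
\mu^{-2}\sum_{(x,y)\ \mathrm{close}}\pr[\cE_x\cap\cE_y]\le\delta^2.
\end{equation}
Then the planted model has the following properties.
\begin{enumerate}
\item Given $H$, the element $x$ is uniform among the elements that occur.
\item With probability at least $1-3\delta$, at least $\delta\mu$ elements occur and at least half of them are not close to $x$.
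\end{enumerate}
\end{lemma}
\begin{proof}
The planted probability of $(H,x)$ is $\pr[H]\mathbf 1\{H\in\cE_x\}/\mu$. This gives the first assertion. It also shows that $H$ has planted probability $\pr[H]Z(H)/\mu$, where $Z(H)$ is the number of elements that occur. Hence $Z(H)<\delta\mu$ has planted probability at most $\delta$. By~(\ref{eq:close}), the planted expectation of the number of elements that occur and are close to $x$ is at most $\delta^2\mu$. So this number exceeds $\delta\mu/2$ with probability at most $2\delta$.
\end{proof}

The first application is a lower bound on the number of independent sets. A bound of this type is proved in~\cite{CE} by a different method.

\begin{proposition}\label{prop:count}
If $\kappa\le\kmax$, then with probability $1-e^{-\Omega(n)}$ we have
$$|\cS_k(G)|\ge\exp(-ud^{-1/3})\,\Erw|\cS_k(G)|.$$
If in addition $\kappa\ge1$, the right hand side is at least $e^k$.
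\end{proposition}

\begin{corollary}\label{cor:transfer}
Let $\kappa\le\kmax$ and call some pairs $(G,\sigma)$ \emph{bad}. Suppose that every fixed $k$-set $\sigma$, given that it is independent, is bad with probability at most $e^{-u/20}$. Then with probability $1-e^{-\Omega(n)}$ at most an $e^{-u/50}$ fraction of $\cS_k(G)$ is bad.
\end{corollary}
\begin{proof}
By Markov's inequality, with probability at least $1-e^{-u/40}$ there are at most $e^{-u/40}\Erw|\cS_k(G)|$ bad independent sets. Now apply Proposition~\ref{prop:count}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}

Let $s_0=\lceil u/\sqrt d\rceil$ and $k'=k+s_0=\kappa'u$. Let $\cX$ consist of the $k'$-sets of vertices of $G(n+k',p)$, and let $\cE_x$ be the event that $x$ is independent. Call $x,y$ close if $|x\cap y|>s_0$. The pairs with $|x\cap y|=s=zu$ contribute at most
\begin{equation}\label{eq:overlap}
\binom{k'}s\left(\frac{k'}n\right)^sq^{-\binom s2}\le O(1)\left(\frac{e\kappa'^2e^{z/2}}{dz}\right)^s
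\end{equation}
to the left hand side of~(\ref{eq:close}). The last bracket is a log-convex function of $z\in[d^{-1/2},\kappa']$. It is $o_d(1)$ at the left endpoint and at most $2e^{-2}+o_d(1)$ at the right endpoint. So it is below $1/e$ throughout, and~(\ref{eq:close}) holds with $\delta=e^{-s_0/4}$.

In the planted model $H-x$ is distributed as $G$. By Lemma~\ref{lem:resample}, with probability at least $1-3\delta$ there are at least $\frac\delta2\binom nkq^{\binom{k'}2}$ independent $k'$-sets of $H$ that contain a $k$-set of $H-x$. Each $k$-set lies in at most $\binom{2n}{s_0}\le(2ed^{3/2})^{s_0}$ of them. Moreover $q^{\binom{k'}2-\binom k2}\ge q^{s_0k'}\ge d^{-2s_0}$. Hence
$$|\cS_k(H-x)|\ge d^{-4s_0}\binom nkq^{\binom k2}\ge\exp(-ud^{-1/3})\,\Erw|\cS_k(G)|.$$
The last assertion follows from $\Erw|\cS_k(G)|\ge\Omega(1)(de^{-\kappa/2}/\kappa)^k\ge\Omega(1)(e^3/2)^k$. \qed

\section{Proof of Theorem~\ref{thm:giant}}\label{sec:giant}

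An independent set of size $\kappa u$ leaves about $ne^{-\kappa}$ vertices without a neighbour in it. However, about $n\kappa e^{-\kappa}$ vertices have exactly one neighbour in it, and any of these can be \emph{swapped} with that neighbour. One swap creates about $d\kappa e^{-\kappa}$ new opportunities to swap. This number is large precisely when $\kappa$ is well below $\ln d+\ln\ln d$.

We exploit this twice. First, swaps let a typical independent set grow without ever shrinking.

\begin{proposition}\label{prop:climb}
Let $\sigma,U$ be disjoint sets of vertices with $|U|\ge n/5$. Put $D=p|U|$ and $k^*=\lfloor(\ln D+\ln\ln D-6)u\rfloor$, and suppose that $|\sigma|\le k^*$. Given that $\sigma$ is independent, with probability at least $1-e^{-u/2}$ a sequence of insertions and swaps inside $G[\sigma\cup U]$ turns $\sigma$ into an independent set of size $k^*$.
\end{proposition}

Second, two given independent sets can be joined by a walk that loses only a constant multiple of $u$ vertices on the way. Set
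$$h=\lfloor(\ln d+\ln\ln d-11)u/2\rfloor.$$

\begin{proposition}\label{prop:link}
Let $V_1,\dots,V_5$ be disjoint sets of $\lceil n/7\rceil$ vertices each. Condition on the graph induced on the remaining vertices, and let $\sigma,\tau$ be independent sets of size $2h$ in that graph. With probability at least $1-3e^{-u}$ there is a $1$-walk above $2h-28u$ from $\sigma$ to $\tau$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:giant} (assuming Propositions~\ref{prop:climb} and~\ref{prop:link})]
Let $V^*$ consist of the first $\lfloor n/4\rfloor$ vertices, and let $\tau$ be the lexicographically first independent set of size $2h$ in $G[V^*]$. In Proposition~\ref{prop:climb} we always have $k^*\ge2h$. Applying it to the empty set, we see that $\tau$ exists with probability at least $1-e^{-u/2}$.

Note that $k\le2h-28u$. Call $\sigma\in\cS_k(G)$ bad if $\tau$ exists but there is no $1$-walk above $k$ from $\sigma$ to $\tau$. Fix a $k$-set $\sigma$, condition on its being independent, and expose $G[\sigma\cup V^*]$. This determines $\tau$. By Proposition~\ref{prop:climb} with $U=V^*\setminus\sigma$, except with probability $e^{-u/2}$ it also determines a $1$-walk above $k$ from $\sigma$ to a set $\sigma^+$ of size $2h$. More than $5\lceil n/7\rceil$ vertices lie outside $\sigma\cup V^*$, so we can apply Proposition~\ref{prop:link} to $\sigma^+$ and $\tau$.

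Thus $\sigma$ is bad with probability at most $e^{-u/2}+3e^{-u}$. The theorem follows from Corollary~\ref{cor:transfer} and Lemma~\ref{lem:walk}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:climb}}\label{sec:climb}

Let $N=|U|=Du$, $b=\lceil u\rceil$ and $R=\lfloor\frac14\ln D\rfloor$. Split $U$ into three parts $U_0,U_1,U_2$, as equally as possible. The following procedure maintains an independent set $I$. It starts with $I=\sigma$ and halts as soon as $|I|=k^*$.

\medskip\noindent{\bf Climb$(\sigma,U)$}

\smallskip\noindent\emph{Phase 1.} Scan $U_0$ and insert every vertex that has no neighbour in the current set $I$. Let $X$ be the resulting independent set. Declare all vertices of $U_1\cup U_2$ \emph{alive}.

\smallskip\noindent\emph{Phase 2.} Perform rounds $i=1,\dots,R$. Let $X_i$ be the value of $X\cap I$ at the start of round $i$. To \emph{test} a live vertex $w$, ask whether it has at least two neighbours in $X_i$. If so, do nothing. Otherwise $w$ \emph{dies} and we expose its edges to $X_i\cup I$. A round has two steps.
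\begin{enumerate}
\item[(a)] Test each live $w\in U_1$. If $w$ dies and has no neighbour in $I$, insert it.
\item[(b)] Test the live vertices $w\in U_2$ in turn, until $b$ swaps have been made. If $w$ dies, has exactly one neighbour $v$ in $X_i\cup I$, and $v\in X_i\cap I$, replace $v$ by $w$.
\end{enumerate}
The procedure \emph{aborts} if $|X|<0.9u\ln D$, if more than $N/20$ vertices die, or if some step (b) ends with fewer than $b$ swaps.

\medskip
We count insertions by means of the following lemma.

\begin{lemma}\label{lem:wait}
Suppose that a nonnegative integer counter never decreases, and that in each trial, given the past, it rises from its current value $j<l$ with probability at least $cq^j$, where $0<c\le1$. Then it reaches $l$ within $4uq^{-l}/c$ trials with probability at least $1-e^{-u}$.
\end{lemma}
\begin{proof}
The number of trials is dominated by a sum $T$ of independent geometric variables with parameters $cq^j$, $0\le j<l$. With $\lambda=cq^l/2$ we get
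$$\Erw e^{\lambda T}\le\Erw(1-\lambda)^{-T}=\prod_{j<l}\frac{cq^j}{cq^j-\lambda}\le\exp\Big(\sum_{j<l}q^{l-j}\Big)\le e^u.$$
Markov's inequality gives $\pr[T>2u/\lambda]\le e^{-u}$.
\end{proof}

Lemma~\ref{lem:wait} with $c=1$ shows that Phase 1 reaches size $0.9u\ln D$ except with probability $e^{-u}$. From then on, until the procedure halts or aborts, we have $|X\cap I|\ge0.9u\ln D-Rb\ge\frac12u\ln D$, and each of $U_1,U_2$ has at least $N/4$ live vertices.

Consider a test of $w$ in round $i$. If $w$ has not been tested before, nothing is known about the pairs that contain $w$. Otherwise, as the sets $X_j$ are nested, all that is known is that $w$ has at least two neighbours in $X_j$, where $j<i$ is the round of its last test. This is implied by $w$ having two neighbours in $X_{i-1}\setminus X_i$, which is a set of $b$ vertices disjoint from $X_i\cup I$. Therefore every event $\mathcal A$ that depends only on the pairs between $w$ and $X_i\cup I$ satisfies
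\begin{equation}\label{eq:fresh}
\pr[\mathcal A\mid\text{past}]\ge\pr[\Bin(b,p)\ge2]\cdot\pr[\mathcal A]\ge\pr[\mathcal A]/4,
\end{equation}
where $\pr[\mathcal A]$ is computed with unconditioned pairs. Also, $w$ dies with conditional probability at most
$$\frac{\pr[\Bin(|X_i|,p)\le1]}{\pr[\Bin(|X_i|,p)\ge2]}\le D^{-1/3}.$$
There are at most $RN$ tests. So by~(\ref{eq:chernoff}) more than $N/20$ vertices die with probability at most $e^{-u}$.

We have $q^{k^*}\ge400/(D\ln D)$. By~(\ref{eq:fresh}), a test in step (b) yields a swap with probability at least $\frac14\cdot\frac12\ln D\cdot q^{k^*+b}\ge16/D$. At least $N/4$ tests are available, and $(N/4)(16/D)=4u$. By~(\ref{eq:chernoff}), a given step (b) causes an abort with probability at most $e^{-u}$.

Finally, by~(\ref{eq:fresh}) a test in step (a) yields an insertion with probability at least $q^{|I|}/4$. In $R$ complete rounds there are at least $RN/4\ge N\ln(D)/17\ge16uq^{-k^*}$ such tests. By Lemma~\ref{lem:wait}, the probability of completing all rounds without reaching $k^*$ is at most $e^{-u}$. The total failure probability is at most $(R+3)e^{-u}\le e^{-u/2}$. \qed

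\begin{proof}[Proof of Corollary~\ref{cor:alg}]
Run Climb with $\sigma=\emptyset$ and with $U$ the whole vertex set. It makes at most $1+\ln d$ passes over the adjacency lists.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:link}}

Put $N=\lceil n/7\rceil$, $M=5\lceil\ln^2d\rceil$ and $\Lambda=ph$, so that $\frac12\ln d\le\Lambda\le\ln d$. Enlarge each $V_i$ to a set $V_i^+$ by adding $hM/5$ new vertices. Each pair that contains a new vertex is an edge with probability $p$ independently. The index of $V_i^+$ is read modulo $5$. Split $\sigma=B_{-1}\cup B_0$ and $\tau=B_{M+1}\cup B_{M+2}$ into fixed sets of size $h$.

\begin{definition}
A {\bf chain} $x$ consists of disjoint $h$-sets $B_r\subset V_r^+$ for $1\le r\le M$, called {\bf blocks}, and, for each {\bf stage} $1\le r\le M+2$, an ordering $a_{r,1},\dots,a_{r,h}$ of $B_{r-2}$ and an ordering $b_{r,1},\dots,b_{r,h}$ of $B_r$. The chain makes the following {\bf demands}.
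\begin{itemize}
\item Every pair inside $B_r\cup B_{r+1}$, $0\le r\le M$, other than those inside $B_0$ or inside $B_{M+1}$, is a non-edge.
\item In every stage $r$, the pair $\{a_{r,l},b_{r,i}\}$ is an edge if $l=i$ and a non-edge if $l>i$.
\end{itemize}
We let $\cE_x$ be the event that all demands of $x$ are met.
\end{definition}

If $\cE_x$ holds, then the sets
$$\{a_{r,i+1},\dots,a_{r,h}\}\cup B_{r-1}\cup\{b_{r,1},\dots,b_{r,i}\}\qquad(1\le r\le M+2,\ 0\le i\le h)$$
form a $1$-walk above $2h$ from $\sigma$ to $\tau$. In stage $r$ this walk swaps $B_{r-2}$ for $B_r$ and keeps $B_{r-1}$ in place.

Demands join $\sigma$ only to $V_1^+\cup V_2^+$, and $\tau$ only to $V_4^+\cup V_5^+$. So splitting each vertex of $\sigma\cap\tau$ into two copies does not change the joint law of the events $\cE_x$, and in estimating their probabilities we may assume that $\sigma\cap\tau=\emptyset$. All $\cE_x$ have the same probability.

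We use primes for the data of a second chain $x'$. Let
$$s_r=|B_r'\cap(B_1\cup\dots\cup B_M)|,\qquad s=s_1+\dots+s_M,$$
and call $x,x'$ close if $s>28u$. We will verify~(\ref{eq:close}) with $\delta=e^{-u}$.

This implies the proposition. Indeed, plant a chain $x$. By Lemma~\ref{lem:resample}, with probability at least $1-3e^{-u}$ some chain $x'$ with $s\le28u$ occurs. Now delete $B_1\cup\dots\cup B_M$. Exactly $N$ vertices remain in each $V_i^+$, and every demand of $x$ involves a deleted vertex. So the remaining graph has the distribution of the original one. Omitting the deleted vertices from the walk of $x'$ gives a $1$-walk above $2h-28u$ from $\sigma$ to $\tau$ in that graph.

To verify~(\ref{eq:close}), fix $x$ and give each demand of $x'$ a \emph{weight}. The weight is $1$ if $x$ makes no demand on the same pair, $0$ if $x$ makes the opposite demand, $u$ if both demand an edge, and $e^p$ if both demand a non-edge. If $W$ is the product of all weights, then
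$$\pr[\cE_x\cap\cE_{x'}]\le O(1)\,W\,\pr[\cE_x]^2.$$
From now on we choose the blocks $B_1',\dots,B_M'$ uniformly and \emph{independently}, and then choose all orderings uniformly and independently. Let $\mathcal D$ be the event that these blocks are disjoint. Given $\mathcal D$, the chain $x'$ is uniform. Moreover $\pr[\mathcal D]\ge(1-Mh/N)^{Mh}\ge e^{-u}$. So it is enough to prove that
\begin{equation}\label{eq:goal}
\Erw\left[W\mathbf 1_{\mathcal D}\mathbf 1\{s>28u\}\right]\le Me^{-4u}.
\end{equation}

For $1\le r\le M$ let $W_r$ be the product of the weights of the demands of $x'$ inside $B_r'$ and between $B_r'$ and $B_{r-2}'\cup B_{r-1}'$. These three sets are always disjoint, so $W_r$ is defined outside $\mathcal D$ as well. We introduce a potential that records whether $x'$ is currently following $x$. For $0\le r\le M$ let
$$\Phi_r=\begin{cases}4u+\frac\Lambda3|B_{r-1}'\setminus B_{t-1}|&\text{if $|B_r'\cap B_t|>h/2$ for some $0\le t\le M$,}\\0&\text{otherwise.}\end{cases}$$
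There is at most one such $t$, and $\Phi_0=4u$. The next lemma is the key estimate.

\begin{lemma}\label{lem:step}
Let $1\le r\le M$. Conditional on the blocks $B_1',\dots,B_{r-1}'$ and on the orderings of the stages before $r$,
$$\Erw\left[W_r\exp(s_r+\Phi_r)\right]\le\exp(\Phi_{r-1}+u/M).$$
\end{lemma}

We prove Lemma~\ref{lem:step} in Section~\ref{sec:step}. To deduce~(\ref{eq:goal}), we apply it from both ends of the chain and meet at a place where the overlap is small.

For $1\le c<M$ let $L_c=W_1\cdots W_c$. Iterating Lemma~\ref{lem:step} gives $\Erw[L_ce^{s_1+\dots+s_c}]\le e^{5u}$. Let $R_c$ be the product of the weights of the demands among $B_{c+1}',\dots,B_{M+2}'$. The definition of a chain is symmetric under reversing the sequence of blocks and all orderings, so also $\Erw[R_ce^{s_{c+1}+\dots+s_M}]\le e^{5u}$. These two variables are independent, whence
\begin{equation}\label{eq:sides}
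\Erw[L_cR_ce^s]\le e^{10u}.
\end{equation}

Write $W=L_cR_cQ_c$, where $Q_c$ accounts for the demands between $B_{c-1}'\cup B_c'$ and $B_{c+1}'\cup B_{c+2}'$. Condition on all the blocks and assume $\mathcal D$. Then $Q_c$ depends only on the orderings of stages $c+1$ and $c+2$, so it is independent of $L_cR_c$.

Each demand in $Q_c$ that is shared with $x$ involves one of the $s_c+s_{c+1}$ vertices of $B_c'\cup B_{c+1}'$ that belong to $x$. Hence at most $2h(s_c+s_{c+1})$ non-edges are shared. Also, at most $2(s_c+s_{c+1})$ edges of $x$ could be shared. In each stage the edges of $x'$ form a uniform perfect matching, which contains $l$ given pairs with probability at most $(h-l)!/h!\le(e/h)^l$. Summing over the possible sets of shared edges, we obtain
$$\Erw[Q_c\mid\text{blocks}]\le\left(e^{2\Lambda}(1+eu/h)^2\right)^{s_c+s_{c+1}}\le e^{3\Lambda(s_c+s_{c+1})}.$$
Some $c$ satisfies $s_c+s_{c+1}\le2s/(M-1)$, and for this $c$ the right hand side is at most $e^{s/2}$. If $s>28u$, then $e^{s/2}\le e^{s-14u}$. Therefore
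$$\Erw\left[W\mathbf 1_{\mathcal D}\mathbf 1\{s>28u\}\right]\le e^{-14u}\sum_{c=1}^{M-1}\Erw[L_cR_ce^s],$$
and~(\ref{eq:goal}) follows from~(\ref{eq:sides}). \qed

\subsection{Proof of Lemma~\ref{lem:step}}\label{sec:step}

The remaining randomness consists of a uniform sequence $b_{r,1}',\dots,b_{r,h}'$ of distinct vertices of $V_r^+$ and an independent uniform ordering $a_{r,1}',\dots,a_{r,h}'$ of $B_{r-2}'$. The set $B_r'$ can meet $B_t$ only if $t$ lies in $\cT=\{1\le t\le M:t\equiv r\bmod5\}$. For $t\in\cT$ put
$$y_t=|B_{r-1}'\setminus B_{t-1}|,\qquad z_t=|B_{r-2}'\setminus B_{t-2}|.$$
These numbers are fixed by the conditioning. The \emph{pattern} of $t$ is the triple $(J,f,g)$ defined by
$$J=\{j:b_{t,j}\in B_r'\},\qquad b_{t,j}=b'_{r,f(j)}\quad(j\in J),\qquad a_{t,j}=a'_{r,g(j)}\quad(j\in J^*),$$
where $J^*=\{j\in J:a_{t,j}\in B_{r-2}'\}$. Both $f$ and $g$ are injections into $\{1,\dots,h\}$, and $|J\setminus J^*|\le z_t$.

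\medskip\noindent{\bf The weight of a pattern.}
Demands only join blocks whose indices differ by at most two, and $B_i'$ can meet $B_j$ only if $i\equiv j\bmod 5$. So if $x$ makes a demand on a pair that joins $b_{t,j}\in B_r'$ to a vertex of $B_{r-i}'$, where $i\in\{0,1,2\}$, then that vertex lies in $B_{t-i}$.

In particular, the only relevant edges of $x$ are the pairs $\{a_{t,j},b_{t,j}\}$ with $j\in J^*$. Such an edge is shared if $g(j)=f(j)$, and it forces $W_r=0$ if $g(j)>f(j)$. We therefore consider only patterns with $g\le f$ on $J^*$, and we let $\omega$ be the number of $j\in J^*$ with $g(j)=f(j)$.

The number of shared non-edges associated with $t$ is at most
$$\binom{|J|}2+|J|(h-y_t)+\sum_{j\in J}\big(h-\max\{j,f(j)\}\big)\le|J|(2h-y_t)-\Delta,$$
where
$$\Delta=\sum_{j\in J}\max\{j,f(j)\}-\binom{|J|+1}2\ge0.$$
Next, $s_r$ is the sum of the numbers $|J|$ over $t\in\cT$. If $\Phi_r\ne0$, then $|J|>h/2\ge4u$ for some $t\in\cT$, and for that $t$ we have $\Phi_r=4u+\Lambda y_t/3\le|J|(1+2py_t/3)$. Altogether,
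$$W_r\exp(s_r+\Phi_r)\le\prod_{t\in\cT}u^{\omega}\exp\big(|J|(2\Lambda+2-py_t/3)-p\Delta\big),$$
where each factor is evaluated at the pattern of $t$.

As $|V_r^+|-h\ge N$, the probability that all $t\in\cT$ have prescribed patterns is at most $\prod_tN^{-|J|}(e/h)^{|J^*|}$. Consequently the expectation in the lemma is at most $\prod_{t\in\cT}\Sigma_t$, where
$$\Sigma_t=\sum_{(J,f,g)}\big(\theta e^{-py_t/3}\big)^{|J|}\left(\frac eh\right)^{|J^*|}u^{\omega}e^{-p\Delta},\qquad
\theta=\frac{e^{2\Lambda+2}}N\le\frac{7e^{-9}\ln d}u\le\frac\Lambda{500u}.$$
We bound $\Sigma_t$ in two cases.

\medskip\noindent{\bf Case 1: $y_t\ge h/2$.}
Here $e^{-py_t/3}\le e^{-\Lambda/6}\le d^{-1/12}$. We drop the factor $e^{-p\Delta}$ and sum freely over the values of $f$ and $g$. Apart from $\theta d^{-1/12}$, an index $j\in J\setminus J^*$ contributes a factor $h$, and an index $j\in J^*$ contributes at most $(e/h)(h^2+uh)\le6h$. Hence
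\begin{equation}\label{eq:case1}
\Sigma_t\le\big(1+6h\theta d^{-1/12}\big)^h\le\exp\big(\Lambda^3d^{-1/12}u\big)\le\exp(u/M^2).
\end{equation}

\noindent{\bf Case 2: $y_t<h/2$.}
This happens for at most one $t$, and then $\Phi_{r-1}=4u+\Lambda z_t/3$. We drop the factor $e^{-py_t/3}$ and use $\Delta$ to keep $f(j)$ and $g(j)$ near $j$. Let
$$\nu(J)=\sum_{j\in J}j-\binom{|J|+1}2\ge0.$$
Since $2\max\{j,v\}=j+v+|j-v|$, we have
$$2\Delta=\nu(J)+\sum_{j\in J}\big(f(j)+|j-f(j)|\big)-\binom{|J|+1}2.$$
As $f$ is injective, this gives
\begin{equation}\label{eq:f}
2\Delta\ge\nu(J)+\sum_{j\in J}|j-f(j)|.
\end{equation}
Alternatively, discard the summands with $j\notin J^*$ and replace $f$ by $g$ in the others. This does not increase the sum, because $g\le f$ and $v\mapsto v+|j-v|$ is nondecreasing. As $g$ is injective,
$$\sum_{j\in J^*}g(j)\ge\binom{|J^*|+1}2\ge\binom{|J|+1}2-h|J\setminus J^*|.$$
Thus
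\begin{equation}\label{eq:g}
2\Delta\ge\nu(J)+\sum_{j\in J^*}|j-g(j)|-h|J\setminus J^*|.
\end{equation}
Averaging~(\ref{eq:f}) and~(\ref{eq:g}) yields
$$e^{-p\Delta}\le e^{-p\nu(J)/2}\,e^{\Lambda|J\setminus J^*|/4}\prod_{j\in J}e^{-p|j-f(j)|/4}\prod_{j\in J^*}e^{-p|j-g(j)|/4}.$$

We now fix $J$ and sum freely over the values of $f$ and $g$, using $\sum_{v\in\mathbb Z}e^{-p|v|/4}\le9u$. An index $j\in J^*$ contributes a factor of at most
$$\theta\cdot\frac eh\big((9u)^2+u\cdot9u\big)\le\frac{90e}{500}<1.$$
An index $j\in J\setminus J^*$ contributes at most $9u\theta e^{\Lambda/4}\le e^{\Lambda/3}$, and there are at most $z_t$ such indices. Hence $\Sigma_t\le e^{\Lambda z_t/3}\sum_Je^{-p\nu(J)/2}$.

If $J=\{j_1<\dots<j_l\}$, then the numbers $j_i-i$ form an integer partition of $\nu(J)$, and this partition together with $l$ determines $J$. Therefore
$$\sum_Je^{-p\nu(J)/2}\le(h+1)\prod_{i\ge1}\frac1{1-e^{-pi/2}}\le(h+1)\exp\Big(2u\int_0^\infty-\ln(1-e^{-z})\,dz\Big)=(h+1)e^{\pi^2u/3}\le e^{4u}.$$
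So $\Sigma_t\le e^{\Phi_{r-1}}$. The lemma follows from this bound and~(\ref{eq:case1}), because $|\cT|\le M$ and $\Phi_{r-1}\ge0$. \qed

\section{Proof of Theorem~\ref{thm:shatter}}\label{sec:shatter}

Fix a $k$-set $\sigma$ and condition on its being independent. The expected number of $\tau\in\cS_k(G)$ with $|\sigma\setminus\tau|=j=zu>0$ is
$$\binom kj\binom{n-k}jq^{\binom k2-\binom{k-j}2}\le O(1)\exp\big[uz\big(2+\ln(d\kappa)-\kappa-2\ln z+z/2\big)\big].$$
The function $\kappa-\ln\kappa$ is increasing for $\kappa>1$, so $\ln(d\kappa)-\kappa\le-5/4+o_d(1)$. The expectation is therefore at most $O(1)\exp(uz\varphi(z))$, where
$$\varphi(z)=0.751-2\ln z+z/2.$$
This function is convex, and $\varphi(3.9),\varphi(4.1)<-0.02$. Hence $z\varphi(z)\le-0.07$ on $[3.9,4.1]$. Also $z\varphi(z)\le13$ on $(0,4.1]$.

Call $\sigma$ \emph{good} if no $\tau\in\cS_k(G)$ has $3.9u\le|\sigma\setminus\tau|\le4.1u$, and at most $e^{14u}$ sets $\tau\in\cS_k(G)$ have $|\sigma\setminus\tau|<3.9u$. Otherwise call it bad. By Markov's inequality $\sigma$ is bad with probability $O(n)e^{-0.07u}\le e^{-u/20}$. By Proposition~\ref{prop:count} and Corollary~\ref{cor:transfer}, with probability $1-e^{-\Omega(n)}$ we have $|\cS_k(G)|\ge e^k$ and at most an $e^{-u/50}$ fraction of $\cS_k(G)$ is bad.

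Partition $\cS_k(G)$ into its $0.4u$-components. A step of length at most $0.4u$ changes $|\sigma\setminus\tau|$ by at most $0.2u$. So a component that contains a good set has at most $e^{14u}\le e^{-u/50}|\cS_k(G)|$ members. Every other component consists of bad sets, and so it also has at most $e^{-u/50}|\cS_k(G)|$ members. \qed

\section{Proof of Theorem~\ref{thm:conn}}\label{sec:conn}

We treat parts $j=1$ and $j=2$ of the theorem together. Let
$$\kappa_1(D)=\ln D-\ln\ln D+\ln2,\qquad\kappa_2(D)=\ln D,\qquad\gamma_1=1,\qquad\gamma_2=\lfloor\tfrac12\ln n\rfloor.$$
With probability $1-O(n^{-2})$ the graph $G$ contains no $K_4$ and has maximum degree at most $\ln n$. The next proposition says that below $\kappa_j$ \emph{every} independent set can be enlarged by a small change.

\begin{proposition}\label{prop:aug}
There is $D_0=D_0(\eps)$ with the following property. Let $U\subset U'$ be fixed sets of vertices with $|U|\ge(1-\eps/10)|U'|$ and $D=p|U'|\ge D_0$. With probability $1-e^{-\Omega(n)}$, either $G[U']$ contains a $K_4$, or for every independent $\rho\subset U'$ with $|\rho|\le(\kappa_j(D)-\eps/2)u$ there is an independent $\rho'\subset\rho\cup U$ with $|\rho'|=|\rho|+1$ and $|\rho\setminus\rho'|\le\gamma_j$.
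\end{proposition}

We call the step from $\rho$ to $\rho'$ an \emph{augmentation}.

\begin{proof}[Proof of Theorem~\ref{thm:conn} (assuming Proposition~\ref{prop:aug})]
We move every $\sigma\in\cS_k(G)$ into one fixed target. Let $V$ be the vertex set and let $V_0\subset V$ be a fixed set of size $\lfloor\eps n/10\rfloor$. By Proposition~\ref{prop:count} applied to $G[V_0]$, with probability $1-e^{-\Omega(n)}$ this graph has an independent set $T=\{v_1,v_2,\dots\}$ of size $\lceil1.5u\ln d\rceil$. Choose $T$ as a function of $G[V_0]$.

Let $T_i=\{v_1,\dots,v_i\}$, let $U_i$ be the set of vertices in $V\setminus V_0$ with no neighbour in $T_i$, and let $D_i=p|U_i|$. Put $l=\lfloor u\ln(d/(2D_0))\rfloor$. Since $|U_i|$ has distribution $\Bin(n-|V_0|,q^i)$, with probability $1-e^{-\Omega(n)}$ we have
$$e^{-\eps/4}de^{-pi}\le D_i\le de^{-pi}\qquad(0\le i\le l).$$
It follows that $D_i\ge D_0$ and $\kappa_j(D_i)\ge\kappa_j(d)-pi-\eps/4$ for all $i\le l$, and that $D_l\le3D_0$.

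The pairs between $T\setminus T_l$ and $U_l$ have not been exposed. Let $T'$ be the set of vertices of $T\setminus T_l$ with no neighbour in $U_l$. As $d$ is large in terms of $D_0$, with probability $1-e^{-\Omega(n)}$ we have
$$|T'|\ge\tfrac14e^{-3D_0}u\ln d\ge u\ln(2D_0)+1\ge k-l.$$
The pairs inside $V\setminus V_0$ have not been exposed either. So we may assume that the conclusion of Proposition~\ref{prop:aug} holds with $U=U'=U_i$ for every $i\le l$. We may also assume it for the fixed sets $U=V\setminus V_0$ and $U'=V$.

Let $k^+=k+\lceil\ln n\rceil$ and take any $\sigma\in\cS_k(G)$. Augment $\sigma$ to size $k^+$ with vertices of $V\setminus V_0$. Then, while the current set meets $V_0$, delete one of its vertices in $V_0$ and augment again. We arrive at a subset of $U_0$ of size $k^+$.

Suppose that we have reached a set $T_{i-1}\cup\rho$ of size at least $k^+$, where $\rho\subset U_{i-1}$ and $i\le l$. Delete the at most $\ln n$ neighbours of $v_i$ one at a time, and insert $v_i$. What is left of $\rho$ lies in $U_i$. Since $k^+-i\le(\kappa_j(D_i)-\eps/2)u$, we can augment it inside $U_i$ until the total size is at least $k^+$ again.

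In this way we reach a set $T_l\cup\rho$ with $\rho\subset U_l$. Insert $T'$ and delete the vertices of $\rho$ one at a time. We have constructed a $\gamma_j$-walk above $k$ from $\sigma$ to $T_l\cup T'$. This last set does not depend on $\sigma$, so Lemma~\ref{lem:walk} completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:aug}}

Let $\ell=\ln D$. The expected number of independent sets of size $zu$ in $U'$ is at most
\begin{equation}\label{eq:entropy}
O(1)\exp\big[u\big(z\ell-z^2/2+z\ln(e/z)\big)\big]\le O(1)\exp\big[u(\ell^2/2+1)\big].
\end{equation}
Fix $\rho\subset U'$ of size at most $z_0u$, where $z_0=\kappa_j(D)-\eps/2$, and condition on its being independent. Let $Y$ be the set of vertices of $U\setminus\rho$ with at most $j$ neighbours in $\rho$. Then $|Y|$ is binomial, and for both values of $j$ its mean is at least
$$(1-\eps/10-o_D(1))\,uDe^{-z_0}\frac{z_0^j}{j!}=(1-\eps/10-o_D(1))\,e^{\eps/2}\frac{\ell^2u}2\ge(1+\eps/3)\frac{\ell^2u}2.$$
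By~(\ref{eq:chernoff}) there is $\eta=\eta(\eps)>0$ such that
\begin{equation}\label{eq:Y}
\pr\big[|Y|<\eta\ell^2u\big]\le\exp\big[-(1+\eps/4)\ell^2u/2\big].
\end{equation}
Expose the edges between $\rho$ and $U\setminus\rho$, and suppose that $|Y|\ge\eta\ell^2u$. If some vertex of $Y$ has no neighbour in $\rho$, we insert it. So assume that there is no such vertex.

Let $j=1$. As $|Y|>2|\rho|$, three vertices of $Y$ have the same unique neighbour $v\in\rho$. Unless there is a $K_4$, two of them are non-adjacent, and we replace $v$ by these two.

Let $j=2$. View each vertex of $Y$ as an edge or a loop on its neighbours in $\rho$, so that $Y$ becomes a multigraph on $\rho$. Put $a=9\ln n/\ln\ell$. Call $A\subset Y$ a \emph{surplus set} if $|A|\le a$ and $A$ covers exactly $|A|-1$ vertices of $\rho$. If a surplus set is independent in $G$, then exchanging it for the vertices that it covers is an augmentation.

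We claim that every $Y'\subset Y$ with $|Y'|\ge\eta\ell^2u/2$ contains a surplus set. Let $b=\lfloor\sqrt\ell\rfloor$, so that $|Y'|>b|\rho|$. Repeatedly deleting vertices that meet at most $b$ edges leaves a non-empty multigraph in which each vertex meets at least $b+1$ edges. Take a breadth-first search tree in it, and let $r=\lceil\ln n/\ln(b-1)\rceil$. If at most one non-tree edge met the vertices of depth less than $r$, then each of them would have at least $b-1$ children. There would then be at least $n$ vertices of depth $r$, which is impossible. So there are two such non-tree edges. Together with the tree paths from their ends to the root they form a surplus set, because $4r+2\le a$.

By the claim, $Y$ contains at least $\eta\ell^2u/(2a)$ disjoint surplus sets. The pairs inside $Y$ have not been exposed. So these sets span an edge of $G$ independently of each other, each with probability at most $a^2p\le n^{-1/2}$. The probability that all of them do so is at most
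\begin{equation}\label{eq:surplus}
\exp\big(-\eta\ell^2u\ln(\ell)/36\big)\le\exp(-\ell^2u).
\end{equation}
For large $D_0$, the proposition follows from~(\ref{eq:entropy}),~(\ref{eq:Y}) and~(\ref{eq:surplus}) by a union bound. \qed

\section{Proof of Theorem~\ref{thm:disc}}\label{sec:disc}

Let $\ell=\ln d$. For $\kappa\ge\ell+2\ln\ell$, Section~\ref{sec:shatter} shows that $\cS_k(G)$ is not even $0.4u$-connected. So assume that $\ell+\eps\le\kappa\le\ell+2\ln\ell$. We look for an independent set in which all other vertices have at least three neighbours, since such a set admits none of the moves of Section~\ref{sec:conn}.

Let $s_0=\lceil u\ell^{-4}\rceil$, $t_0=u\ell^{-3}$ and $k'=k+s_0=\kappa'u$. For a $k'$-set $x$ of vertices of $G(n+k',p)$, let $\cE_x$ be the event that $x$ is independent and that each of the other $n$ vertices has at least three neighbours in $x$. Call $x,y$ close if $|x\cap y|>s_0$. Call $x$ \emph{rigid} if for every $R\subset x$ with $t_0\le|R|\le2t_0$, fewer than $\frac34|R|$ vertices outside $x$ have no neighbour in $x\setminus R$.

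\begin{lemma}\label{lem:dom}
The events $\cE_x$ satisfy~(\ref{eq:close}) with $\delta=e^{-\Omega(n)}$.
\end{lemma}
\begin{proof}
Let $\beta=\pr[\Bin(k',p)\le2]$. Then
$$\pr[\cE_x]=q^{\binom{k'}2}(1-\beta)^n,\qquad d\beta\le(1+o_d(1))e^{-\eps}\ell^2/2.$$
Suppose that $|x\cap y|=s=zu>s_0$. Let $\beta_s$ be the probability that a vertex outside $x\cup y$ has at most two neighbours in $x$ and at most two in $y$. Then $\beta_s\le\beta\,\pr[\Bin(k'-s,p)\le2]$. There are at least $n-k'$ vertices outside $x\cup y$, so
$$\frac{\pr[\cE_x\cap\cE_y]}{\pr[\cE_x]^2}\le q^{-\binom s2}\frac{(1-2\beta+\beta_s)^{n-k'}}{(1-\beta)^{2n}}\le q^{-\binom s2}\exp\big(n\beta_s+2k'\beta+2n\beta^2\big).$$
We combine this with~(\ref{eq:overlap}) and use $\ell^{-4}\le z\le(1+o_d(1))\ell$. The pairs with overlap $s$ then contribute at most $O(1)e^{u\psi}$ to~(\ref{eq:close}), where
$$\psi=-(1-o_d(1))z\ell/2+d\beta_s+d^{-1/2}.$$
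If $z\ge(1-\eps/4)\ell$, then $\beta_s\le\beta$ gives $\psi\le(e^{-\eps}-1+\eps/4+o_d(1))\ell^2/2\le-1$. Otherwise $p(k'-s)\ge\eps\ell/4$, so $d\beta_s\le d^{-\eps/5}$ and $\psi\le-\ell^{-4}$. Summing over $s$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:rigid}
Given $\cE_x$, the set $x$ is rigid with probability $1-e^{-\Omega(n)}$.
\end{lemma}
\begin{proof}
Fix $R\subset x$ of size $t=zu\in[t_0,2t_0]$. Given $\cE_x$, the vertices outside $x$ choose their neighbours in $x$ independently. Each has no neighbour in $x\setminus R$ with probability at most $\binom t3p^3q^{k'-t}/(1-\beta)\le z^3/d$. So the number of such vertices is binomial with mean at most $tz^2$. By~(\ref{eq:chernoff}), the probability that some $R$ of size $t$ violates rigidity is at most
$$(e\kappa'/z)^t(4z^2)^{3t/4}\le(8\kappa'\sqrt z)^t\le e^{-t},$$
because $z\le2\ell^{-3}$. Now sum over $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
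Draw $(H,x)$ from the planted model. By Lemma~\ref{lem:rigid} and the first part of Lemma~\ref{lem:resample}, the expected fraction of non-rigid sets among those that occur is $e^{-\Omega(n)}$. So by Markov's inequality, Lemma~\ref{lem:dom} and the second part of Lemma~\ref{lem:resample}, with probability $1-e^{-\Omega(n)}$ some rigid set $y$ with $|x\cap y|\le s_0$ occurs.

The event $\cE_x$ only concerns pairs that meet $x$, so we may identify $H-x$ with $G$. Let $\tau\in\cS_k(G)$ and $R=y\setminus\tau$. The $|R|-s_0$ vertices of $\tau\setminus y$ have no neighbour in $y\setminus R$. As $s_0\le t_0/4$ and $y$ is rigid, we conclude that
$$|y\setminus\tau|<t_0\qquad\text{or}\qquad|y\setminus\tau|>2t_0.$$
Any $k$-subset of $y\setminus x$ is of the first kind. There are at most $2^{k'}(en/t_0)^{t_0}<e^k$ sets of the first kind. So by Proposition~\ref{prop:count}, with probability $1-e^{-\Omega(n)}$ there is also a set of the second kind. Sets of different kinds are at distance greater than $t_0=n/(d\ln^3d)$.
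\end{proof}

\end{document}
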